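\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\val}{\mathit{val}}
\newcommand{\obj}{\mathit{obj}}
\newcommand{\new}{\mathit{new}}
\newcommand{\old}{\mathit{old}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\PTIME}{\mathsf{PTIME}}

\begin{document}

\title{A Navigation Logic Model Checker for Recursive Threads with Dynamic Locks, Joins and Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Navigation Logic with Dynamic Locks, Joins and Messages}
\institute{}
\maketitle

\begin{abstract}
Dynamic Pushdown Networks (DPNs) describe recursive threads that can start further threads.
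Lakenbrink, Müller-Olm, Ohrem and Gutsfeld proved that model checking their logic NTL against DPNs is $\EXPTIME$-complete, provided that the threads never synchronise.
We obtain the same complexity for threads that synchronise through dynamically created reentrant locks, joins on thread handles and write-once channels, under strong, weak or no fairness.
The only requirement is a decidable condition called \emph{causal nesting}.
It holds, for example, if locking is nested, joinable threads exit without locks, and messages are received outside critical sections by non-joinable threads.
Without the requirement on exits, or without the one on messages, the problem is undecidable.
For arbitrary networks, we decide model checking over all executions with a bounded number of causally nested phases.
\end{abstract}

\section{Introduction}

A model checker can only confirm those properties of a program that survive in its model.
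Pushdown systems retain the call stack, and both LTL \cite{BEM97} and the call-return logic CaRet \cite{AEM04} can be checked against them in exponential time.
Dynamic Pushdown Networks (DPNs) \cite{BMT05} retain thread creation as well.
For them, Lakenbrink et al.\ \cite{LMOG24} designed the fixpoint logic NTL, which navigates along calls, returns and the parent-child relation of threads.
Their main theorem says that NTL model checking is $\EXPTIME$-complete, and in $\PTIME$ for fixed formulae.

Synchronisation, however, is absent from DPNs, and \cite{LMOG24} leaves locks and messages to future work.
Consider a server that waits for a start signal and then spawns workers from a procedure $\mathit{pr}$.
A worker recursively locks fresh objects, starts subtasks and joins them while still holding these locks.
The formula
$\mathcal{G}^r((\bigcirc^c\mathit{worker}\land\mathcal{F}^-\mathit{pr})\rightarrow\bigcirc^c\mathcal{F}\mathit{reply})$
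demands a reply from every worker started during $\mathit{pr}$.
Its truth depends on deadlocks between locks and joins, and on whether the scheduler lets a thread starve.
We show that all of this can be taken into account exactly without leaving $\EXPTIME$.

\textbf{Contributions and structure of the paper.}
Section~\ref{sec:prelim} collects the results we use.
In Section~\ref{sec:semantics}, we give each stack frame of a DPN $k$ registers that refer to locks, threads and write-once channels.
References can be created, aliased, passed to callees and new threads, and returned from calls.
Our first main contribution is causal nesting (Section~\ref{sec:nesting}, with examples in Section~\ref{sec:examples}), together with a characterisation of the finite or infinite causally nested executions that can be scheduled (Section~\ref{sec:schedules}).
Our second main contribution consists of the following results (Section~\ref{sec:mc}), each valid under strong, weak and no fairness.
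\begin{itemize}
\item Model checking a formula $\varphi$ against a causally nested network $\M$ is $\EXPTIME$-complete and takes time $|\M|^{O(1)}\cdot2^{\poly(|\varphi|+k)}$ (Theorem~\ref{thm:main}).
The model checking theorem of \cite{LMOG24} is the case without synchronisation.
\item For arbitrary networks, the problem is decidable over the executions with at most $m$ causally nested phases (Theorem~\ref{thm:phases}).
This gives an exact procedure for programs that additionally use finitely many global channels without any restriction (Corollary~\ref{cor:static}).
\item Nested locking within each thread is not enough for decidability once either joins or channels are present (Theorem~\ref{thm:undec}).
\end{itemize}
We close in Section~\ref{sec:conclusion}. The appendix contains the proofs omitted from the main text.

\textbf{Related work.}
Reachability for two pushdown threads is undecidable with arbitrary locking and decidable with nested locking \cite{KIG05}.
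For DPNs with finitely many nested locks, reachability was solved in \cite{LMW09} and extended to joins in \cite{GLMSW11}.
Single indexed LTL and CaRet were treated, without joins, in \cite{ST16,NT17}.
Reachability with dynamically created locks is studied in \cite{Kenter22}.
Pairwise reachability with dynamic locks and thread identifiers is decided in \cite{YTK16} under a scope-safety assumption, which we do not need.

The closest result is due to Mascle, Muscholl and Walukiewicz \cite{MMW23}.
They prove $\EXPTIME$-completeness for regular properties of strongly fair runs of pushdown threads with dynamically created nested locks.
Their model has no joins, messages or reentrancy, and each thread accesses boundedly many locks during its lifetime.
We remove these four restrictions and also cover weak fairness.
We know of no earlier decision procedure for liveness of DPNs with both locks and joins, even for finitely many locks.
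Contextual locking \cite{LMSW13}, bounded lock chains \cite{Kahlon09} and the higher-order procedures of \cite{YTK16} are orthogonal extensions that we do not cover.

Several of our tools have precursors.
Conditions (S2)--(S4) below generalise the conditions on unreleased locks in \cite{KIG05,LMW09,MMW23}, and (S1) generalises the join-lock deadlock condition of \cite{GLMSW11}.
Strong fairness is already read off the limit of a run in \cite{MMW23}.
Our blocks are cross-thread critical sections in the sense of \cite{ST23}.
Runs are cut into phases in context-bounded analysis \cite{QR05}, in iterated lock-sensitive reachability \cite{Lammich11,NML13} and, to our knowledge, in the treatment of shared variables in \cite{Mascle24}.
The automata constructions of Lemma~\ref{lem:tools} follow those for PDL with intersection and converse \cite{GLL09}.

\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite{LMOG24} and write $[k]=\{1,\dots,k\}$.

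\textbf{Dynamic Pushdown Networks.}
A DPN $\M=(S,s_0,\gamma_0,\Delta,L)$ has finite sets $S$ of control locations and $\Gamma$ of stack symbols, an initial \emph{head} $s_0\gamma_0\in S\Gamma$, and a labelling $L$ of heads by sets of atomic propositions.
The finite set $\Delta$ contains internal rules $s\gamma\to s'\gamma'$, calling rules $s\gamma\to s'\gamma'\gamma''$, returning rules $s\gamma\to s'$ and spawning rules $s\gamma\to s'\gamma'\triangleright s''\gamma''$.
A spawning rule starts a new thread in configuration $s''\gamma''$.
As usual, we assume that no returning rule ever matches the last symbol of a stack.

\textbf{Executions.}
An \emph{execution} $G$ of $\M$ is a finite or infinite rooted tree whose nodes carry configurations, with $s_0\gamma_0$ at the root $v_0$.
Every inner node carries a rule matching its head.
It has one successor with the resulting configuration and, for a spawning rule, a second \emph{spawn successor} with the configuration of the new thread.
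Inner nodes are called \emph{events}, and $E$ is the set of events.
We write $\sqsubseteq$ for the ancestor order and $\sqsubset$ for its strict part.
A \emph{thread} is a maximal path without spawn edges.
We write $x\curvearrowright y$ if $x$ performs a call and $y$ is the node reached by the matching return.
An execution is \emph{maximal} if no rule matches the head of any leaf.

Keeping only the edges, their types and the $L$-labels gives an \emph{execution graph}, also denoted by $G$.
The graphs of the maximal executions form the set $\sem{\M}$.
The \emph{execution tree} $\T(G)$ is a binary tree on the same nodes, in which return edges are replaced by $\curvearrowright$.
The $0$-child of $x$ is its successor within the thread, unless $x$ returns.
Its $1$-child is its spawn successor or the node $y$ with $x\curvearrowright y$.
Labels of $\T(G)$ also record the types of the incoming and outgoing edges, and whether a call is matched.
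In particular, a label tells which neighbours a node has and whether it is a $0$- or a $1$-child.

\textbf{The logic NTL.}
Formulae are given by
$\varphi::=\mathit{ap}\mid\lnot\varphi\mid\varphi\lor\varphi\mid X\mid\bigcirc^f\varphi\mid\mu X.\varphi$,
where every variable is bound and occurs positively and below a next operator within its binder.
The formula $\bigcirc^f\varphi$ holds at $x$ if the $f$-successor of $x$ exists and satisfies $\varphi$.
This successor is the next ($g$) or previous ($\uparrow$) node of the thread, the next node of the same procedure invocation ($a$), the innermost pending call ($-$, the \emph{caller}), the node that spawned the thread ($p$), or the spawn successor ($c$).
The other constructs have their standard meaning, and $G\models\varphi$ means that $\varphi$ holds at $v_0$.
We use $\mathcal{F}^f\varphi=\mu X.(\varphi\lor\bigcirc^fX)$, $\mathcal{F}=\mathcal{F}^g$, $\mathcal{F}^r\varphi=\mu X.(\varphi\lor\bigcirc^gX\lor\bigcirc^cX)$ and $\mathcal{G}^r\varphi=\lnot\mathcal{F}^r\lnot\varphi$.

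\textbf{Tree automata.}
A 2ATA is a two-way alternating parity tree automaton \cite{Vardi98}, and an NPTA is a nondeterministic one-way parity tree automaton.
An infinite path of a run is accepting if its least recurring priority is even.
2ATAs are closed under union and intersection with additive cost, and under complement by dualisation \cite{MS87}.

\begin{proposition}[\cite{LMOG24}]\label{prop:ntl}
One can construct
\begin{enumerate}
\item[(i)] an NPTA with a constant number of states accepting exactly the execution trees,
\item[(ii)] for every formula $\varphi$, a 2ATA with $O(|\varphi|)$ states accepting $\T(G)$ iff $G\models\varphi$,
\item[(iii)] for every DPN $\M$, an NPTA with $\poly(|\M|)$ states and trivial acceptance condition accepting $\T(G)$ iff $G\in\sem{\M}$.
\end{enumerate}
Deciding whether all $G\in\sem{\M}$ satisfy $\varphi$ is $\EXPTIME$-hard.
\end{proposition}

\begin{proposition}[\cite{Vardi98,CJKLS17}]\label{prop:empty}
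A 2ATA $\A$ with $n$ states has an equivalent NPTA with $2^{\poly(n)}$ states and $\poly(n)$ priorities.
Parity games of size $N$ with $d$ priorities can be solved in time $N^{O(1)}2^{\poly(d)}$.
Hence, for an NPTA $\mathcal{B}$ with trivial acceptance condition over the same alphabet $\Sigma$, emptiness of $\mathcal{L}(\A)\cap\mathcal{L}(\mathcal{B})$ is decidable in time $(|\Sigma||\A||\mathcal{B}|)^{O(1)}2^{\poly(n)}$.
\end{proposition}

\section{Graph Semantics of Synchronising Networks}\label{sec:semantics}

We keep the executions of the underlying DPN and use synchronisation to select those that a scheduler can produce.

\begin{definition}[Synchronising DPN]
An \emph{SDPN} with $k$ registers is a DPN in which every rule carries a map $\sigma\colon[k]\to[k]\cup\{\new,\old\}$ and one of the operations
\[
\op{nop},\ \op{get}(i),\ \op{rel}(i),\ \op{own}(i),\ \op{send}(i,\beta),\ \op{recv}(i,\beta),\ \op{exit},\ \op{join}(i),\ \op{joinall}
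\]
with $i\in[k]$ and $\beta\in\{0,1\}$.
Only returning rules use $\old$.
The operation $\op{exit}$ occurs only on internal rules into a control location without rules.
\end{definition}

\textbf{Objects.}
The \emph{objects} of an execution are the \emph{initial} objects $1,\dots,k$ and the events, where an event stands for the fresh object it creates.
We set $\val(v_0,i)=i$ and $\val(x,\new)=x$.
If $y$ is a successor of $x$ and the rule at $x$ carries $\sigma$, then
\[
\val(y,i)=\begin{cases}
\val(x,\sigma(i))&\text{if }\sigma(i)\neq\old,\\
\val(z,i)&\text{if }\sigma(i)=\old\text{ and }z\curvearrowright y.
\end{cases}
\]
So a return restores some registers of the caller and passes results in the others.
By induction, $\val(y,i)$ is an initial object or a proper ancestor of $y$.
If the operation of an event $x$ mentions register $i$, we put $\obj(x)=\val(x,i)$.

Every object can serve as a lock and as a write-once channel.
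The object created by a spawning event is the \emph{handle} of the new thread.
A $\op{get}$-event $a$ is an \emph{acquisition} of $\obj(a)$.
The object it creates is a \emph{guard} that has to be presented for unlocking.
Accordingly, a \emph{release of $a$} is a $\op{rel}$-event $x$ with $\obj(x)=a$.

\textbf{Schedules.}
A set $D\subseteq E$ of past events always \emph{enables} $\op{nop}$ and $\op{exit}$ at a node $x$.
With $o=\val(x,i)$, it enables
\begin{itemize}
\item $\op{get}(i)$ if every acquisition of $o$ in $D$ has a release in $D$,
\item $\op{rel}(i)$ if $o$ is an acquisition without a release in $D$,
\item $\op{own}(i)$ if some iterated caller of $x$ is an acquisition of $o$,
\item $\op{send}(i,\beta)$ if $D$ contains no send on $o$,
\item $\op{recv}(i,\beta)$ if $D$ contains a send of $\beta$ on $o$,
\item $\op{join}(i)$ if $o$ is the handle of a thread with an $\op{exit}$-event in $D$,
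\item $\op{joinall}$ if every thread spawned by an earlier node of the thread of $x$ has an $\op{exit}$-event in $D$.
\end{itemize}
A \emph{schedule} is an enumeration $e_1e_2\dots$ of $E$ of length at most $\omega$ that lists ancestors first, such that $D_{n-1}=\{e_1,\dots,e_{n-1}\}$ enables the operation of $e_n$ at $e_n$ for all $n$.
If $E$ is finite, we let $D_n=E$ for $n\geq|E|$.
An execution together with a schedule is the same thing as an interleaved run.

\textbf{Fairness.}
A thread can only be treated unfairly if it stops in a leaf.
A leaf \emph{offers} the operations of all rules matching its head.
A schedule is \emph{strongly fair} if no operation offered by a leaf is enabled there by $D_n$ for infinitely many $n$.
It is \emph{weakly fair} if no such operation is enabled for all but finitely many $n$.
For $F\in\{\mathit{strong},\mathit{weak},\mathit{none}\}$, let $\sem{\M}_F$ be the set of executions with an $F$-fair schedule, where $\mathit{none}$ admits every schedule.
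The \emph{model checking problem} asks whether all $G\in\sem{\M}_F$ satisfy a given formula.
If all operations are $\op{nop}$, both kinds of fairness select exactly the maximal executions.

\section{A Nesting Condition for Synchronising Networks}\label{sec:nesting}

\textbf{Causality.}
An execution is \emph{coherent} if
\begin{itemize}
\item the object of every $\op{rel}$-event is an acquisition,
\item no two releases and no two sends have the same object, and
\item $E$ enables the operation of every $\op{own}$-, $\op{recv}$-, $\op{join}$- and $\op{joinall}$-event.
\end{itemize}
Every execution with a schedule is coherent.
In a coherent execution, an acquisition $a$ is \emph{closed} if it has a release, which we denote by $r(a)$.
Otherwise it is \emph{open}.
Note that $a\sqsubset r(a)$.

For events $x,y$, we write $x\to y$ in three cases: $y$ is a successor of $x$; $x$ is a send and $y$ is a receive on the same object (a \emph{message edge}); or $x$ is an exit required by the $\op{join}$- or $\op{joinall}$-event $y$ (a \emph{join edge}).
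Every event has finitely many $\to$-predecessors.
Let $<$ be the transitive and $\leq$ the reflexive transitive closure of $\to$.

\begin{definition}[Causal nesting]
A coherent execution is \emph{causally nested} if all acquisitions $a$ and all closed acquisitions $b$ satisfy
\begin{equation}
a<r(b)\quad\Longrightarrow\quad a\leq b\ \text{ or }\ \big(a\text{ is closed and }r(a)<r(b)\big).\tag{N}
\end{equation}
An SDPN is causally nested if all its coherent executions are.
\end{definition}
In words, if an acquisition enters the causal past between $b$ and $r(b)$, then so does its release.
For a single thread, this is ordinary nested locking.

\textbf{Phases.}
To treat other networks as well, we require (N) only within segments of a run.
An \emph{$m$-phasing} of a coherent execution is a map $\pi\colon E\to[m]$ that does not decrease along $\to$ and whose phases $\pi^{-1}(j)$ are finite for $j<m$.
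It is \emph{nested} if (N) holds whenever $\pi(a)=\pi(r(b))$.
A schedule \emph{respects} $\pi$ if $\pi$ does not decrease along it.
Let $\sem{\M}_F^m$ consist of the executions with an $F$-fair schedule respecting some nested $m$-phasing.

For causally nested $\M$, we have $\sem{\M}_F^1=\sem{\M}_F$.
For arbitrary $\M$, every finite member of $\sem{\M}_F$ belongs to some $\sem{\M}_F^m$, since each event can be given its own phase.

\textbf{A thread-local criterion.}
Call a receive $w$ \emph{safe} if its thread has no $\op{exit}$-event and there is no closed acquisition $b$ with $b\sqsubset w\sqsubset r(b)$.
A thread without an $\op{exit}$-event may still terminate, but it cannot be joined.
Consider the following conditions.
\begin{description}
\item[(D1)] Every closed acquisition $b$ is released in its own thread, and every acquisition $a$ with $b\sqsubset a\sqsubset r(b)$ is closed with $r(a)\sqsubset r(b)$.
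\item[(D2)] All acquisitions of a thread with an $\op{exit}$-event are closed.
\item[(D3)] All receives are safe.
\end{description}
The first two are the customary assumptions of join-lock-sensitive reachability analysis.
None of the three restricts where joins occur.

\begin{lemma}\label{lem:discipline}
Let $\pi$ be a phasing of a coherent execution satisfying (D1) and (D2).
If every receive in the same phase as its send is safe, then $\pi$ is nested.
In particular, (D1)--(D3) imply causal nesting.
\end{lemma}
The proof is given in Appendix~\ref{app:nesting}.

\section{Example properties}\label{sec:examples}

\textbf{Monitors and tasks.}
A Java block synchronised on register $i$ is modelled by two alternative calls of a wrapper around its body.
The first performs $\op{get}(i)$, stores the guard in a reserved register and releases it when the wrapper returns.
The second performs $\op{own}(i)$ and releases nothing, which accounts for reentrancy.
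All returns restore the reserved register.
Programs that lock only in this way satisfy (D1), and they satisfy (D2) if threads exit from their outermost frame.
A recursive thread can hold unboundedly many monitors and can join, inside them, any thread whose handle it knows.
The server from the introduction is of this kind.

\textbf{Deadlock and starvation.}
Label the heads offering a blocking operation by $\mathit{wait}$.
Under strong fairness, $\mathcal{G}^r(\mathit{wait}\rightarrow\bigcirc^g\mathit{true})$ says that no thread is ever blocked permanently.
Under weak fairness, it also excludes that a thread starves at a lock which others keep acquiring.
Replacing $\mathit{wait}$ by $\mathit{wait}\land\bigcirc^p\mathcal{F}^-\mathit{pr}$ restricts the requirement to threads spawned during $\mathit{pr}$.

\textbf{Dynamic lock-sharing systems.}
A thread in \cite{MMW23} has a fixed tuple of lock variables, which are bound to inherited or fresh locks when it is spawned.
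We use one register per variable for the lock and one for its latest guard, copy all registers across calls and returns, and initialise them by auxiliary steps at the start of a thread.
Nested systems become SDPNs satisfying (D1), while (D2) and (D3) hold vacuously.
The objectives of \cite{MMW23} are parity automata moving along $g$- and $c$-successors, which a 2ATA can simulate on $\T(G)$.
The proof of Theorem~\ref{thm:main} uses the specification only through a 2ATA, so it includes their $\EXPTIME$ upper bound.

\section{From Schedules to Conditions on Graphs}\label{sec:schedules}

A tree automaton cannot guess a schedule, so we need conditions that refer to the execution alone.
Fix a coherent execution with an $m$-phasing $\pi$.
For an open acquisition $a$, read $\pi(r(a))$ as $\infty$.
An acquisition $a$ is \emph{short} if $\pi(r(a))=\pi(a)$, and \emph{long} otherwise.
The release of a long acquisition is also called long.
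Two distinct acquisitions of the same object are \emph{rivals}.
We write $r(a)\leadsto b$ if $a$ and $b$ are rivals, at least one of them is long, and $\pi(r(a))=\pi(b)$.
For $m=1$, long means open, and $\leadsto$ says that an open acquisition comes after all other uses of its lock.
The conditions are as follows.
\begin{description}
\item[(S1)] There are no rivals $a,b$ such that $a$ is closed and $a<b<r(a)$.
\item[(S2)] All rivals $a,b$ satisfy $\pi(r(a))\leq\pi(b)$ or $\pi(r(b))\leq\pi(a)$.
\item[(S3)] Every open acquisition has finitely many rivals.
\item[(S4)] There is no infinite sequence $x_0x_1\dots$ such that $x_{n+1}\to x_n$ or $x_{n+1}\leadsto x_n$ for every $n$.
\end{description}

\begin{theorem}\label{thm:schedule}
If some schedule respects $\pi$, then (S1)--(S4) hold.
If $\pi$ is nested and (S1)--(S4) hold, then some schedule respects $\pi$.
\end{theorem}

Nesting is needed for the second part.
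If two threads each acquire the same lock, send to the other thread, receive from it and release the lock, then (S1)--(S4) hold for $m=1$, but no schedule exists.

\begin{proof}
Consider a schedule respecting $\pi$.
It lists $x$ before $y$ whenever $x\to y$.
If it lists $a$ before a rival $b$, then $a$ is closed and $r(a)$ is listed before $b$.
This gives (S1)--(S3).
Now let $r(a)\leadsto b$.
If $b$ were listed before $a$, we would have $\pi(b)\leq\pi(r(b))\leq\pi(a)\leq\pi(r(a))=\pi(b)$, so both would be short.
Hence $a$, and therefore $r(a)$, is listed before $b$.
This gives (S4).

For the second part, we first order the set $E_j$ of events of a single phase $j$.
Let $\prec$ be the transitive closure of ${\to}\cup{\leadsto}$ on $E_j$, and $\preceq$ its reflexive closure.
No edge decreases $\pi$, so paths between events of $E_j$ stay in $E_j$.

\emph{Step 1: Finite pasts.}
Every $b\in E_j$ has finitely many $\leadsto$-predecessors $r(a)$.
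This is clear for $j<m$.
For $j=m$, either $b$ is long and hence open, so that (S3) applies, or each such $a$ is long and lies in one of the finite earlier phases.
By (S4) and König's lemma, $\prec$ is a strict partial order in which every event has finitely many events below it.

\emph{Step 2: The new edges preserve nesting.}
Let $a,b\in E_j$ be short acquisitions.
We claim:
\begin{equation}\label{eq:path}
\text{If a path from $a$ to $r(b)$ uses $\leadsto$, then $a\prec b$ or $r(a)\prec r(b)$.}
\end{equation}
Every $\leadsto$-edge starts in a long release or ends in a long acquisition.
Moreover, if $f\in E_j$ is a long acquisition and $f<r(c)\in E_j$, then $f\leq c$.
This follows from (N), because a release of $f$ could only lie in a later phase.

Suppose that the path contains no long release.
Then its last $\leadsto$-edge ends in a long acquisition $f<r(b)$, and $a\prec f\leq b$.
Otherwise, let $r(c)$ be the first long release on the path.
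As $c$ lies in an earlier phase, no event $x\in E_j$ satisfies $x\leq c$.
If the path used $\leadsto$ before reaching $r(c)$, the last such edge would end in a long acquisition $f<r(c)$, giving $f\leq c$, which is impossible.
Hence $a<r(c)$, and (N) yields $r(a)<r(c)\preceq r(b)$.
This proves \eqref{eq:path}.
For $b=a$, it shows that no path from $a$ to $r(a)$ uses $\leadsto$.

\emph{Step 3: Blocks.}
A \emph{block} is a singleton subset of $E_j$ or a set $\{x\mid a\preceq x\preceq r(a)\}$ for a short acquisition $a\in E_j$.
Every block is a finite interval with a least and a greatest element.
Write $B\trianglelefteq B'$ if $\min B\preceq\max B'$.
This holds whenever $x\preceq x'$ for some $x\in B$ and $x'\in B'$.
We have
\begin{equation}\label{eq:blocks}
B\trianglelefteq B'\quad\Longrightarrow\quad\min B\preceq\min B'\ \text{ or }\ \max B\preceq\max B'.
\end{equation}
This is trivial if either block is a singleton.
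Otherwise, it follows from \eqref{eq:path} if a witnessing path uses $\leadsto$, and from (N) if it does not.
There are two consequences.
\begin{enumerate}
\item[(a)] \emph{If $B\trianglelefteq B'\trianglelefteq B$, in particular if $B$ and $B'$ intersect, then one contains the other.}
Apply \eqref{eq:blocks} in both directions.
Two of the four combinations state an inclusion directly.
In the other two, the blocks have the same minimum or the same maximum.
Acquisitions and releases determine each other, so the blocks are then equal or one is a singleton inside the other.
\item[(b)] \emph{If $B_0\trianglelefteq B_1\trianglelefteq B_2\trianglelefteq B_3$, then $B_1\trianglelefteq B_3$ or $B_0\trianglelefteq B_2$.}
Apply \eqref{eq:blocks} to $B_1\trianglelefteq B_2$.
\end{enumerate}

\emph{Step 4: Ordering disjoint blocks.}
Let $\mathcal{P}$ be a family of pairwise disjoint blocks.
By (a), it has no $\trianglelefteq$-cycle through exactly two blocks.
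By (b), one block can be dropped from any cycle through three or more distinct blocks.
So $\trianglelefteq$ generates a partial order on $\mathcal{P}$.
By Step~1, every block has finitely many direct predecessors in $\mathcal{P}$, and by (b), every path can be shortened to at most two edges.
Thus every block has finitely many blocks below it.
Since $\mathcal{P}$ is countable, it has a linear extension of length at most $\omega$: go through its members and append, for each of them, the finitely many missing blocks up to it in topological order.

\emph{Step 5: Ordering the phase.}
By induction on its size, every block $B$ has an enumeration that extends $\prec$ and in which all blocks contained in $B$ are contiguous.
Indeed, if $B$ is not a singleton, its maximal proper sub-blocks partition it by (a).
We order them by Step~4 and concatenate their enumerations.
By Step~1, each event lies in finitely many blocks, so the maximal blocks partition $E_j$.
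Treating them in the same way gives an enumeration of $E_j$ of length at most $\omega$ that extends $\prec$ and in which every block is contiguous.

\emph{Step 6: The schedule.}
Concatenate the enumerations of $E_1,\dots,E_m$.
The result has length at most $\omega$, respects $\pi$, and extends $\to$ and $\leadsto$.
By coherence, every operation other than $\op{get}$ is enabled when its turn comes.
It remains to show that if $a$ is listed before a rival $b$, then $a$ is released before $b$.

Suppose that both are short and $b$ is listed before $r(a)$.
By contiguity, $b$ belongs to the block of $a$, so $a\prec b\prec r(a)$.
No path from $a$ to $r(a)$ uses $\leadsto$, so $a<b<r(a)$, contradicting (S1).

Suppose that one of them is long.
If $\pi(r(b))\leq\pi(a)$, then $r(b)$ lies in an earlier phase than $a$, or $r(b)\leadsto a$.
Either way, $b$ would be listed before $a$.
So (S2) gives $\pi(r(a))\leq\pi(b)$, and the same reasoning places $r(a)$ before $b$.
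\qed
\end{proof}

Fairness does not depend on the choice of the schedule.

\begin{lemma}\label{lem:fair}
A schedule is strongly fair iff $E$ enables no operation offered by a leaf.
It is weakly fair iff every operation that is offered by a leaf and enabled there by $E$ is a $\op{get}$ on an object with infinitely many acquisitions.
\end{lemma}
\begin{proof}
Fix a leaf and an operation.
Unless it is a $\op{get}$ on an object with infinitely many acquisitions, its enabledness depends on finitely many events.
So for all large $n$, it is enabled by $D_n$ iff it is enabled by $E$.
In the remaining case, all acquisitions of the object are closed, so $E$ enables the operation.
It is enabled just before each of these acquisitions and disabled just after.
Hence it is enabled infinitely often, but not almost always.
\qed
\end{proof}

\section{Model Checking}\label{sec:mc}

We now check the conditions of the previous section with small automata.

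\textbf{Automata for relations.}
A \emph{test} is a 2ATA, viewed as the set of nodes from which it has an accepting run.
Its size is its number of states.
A \emph{walker} is a nondeterministic finite automaton whose transitions are labelled by tests or by moves.
The move $\downarrow_d$ leads to the $d$-child, and $\uparrow_d$ is its inverse.
A test transition stays at the current node, which has to pass the test.
A walker defines the set of pairs $(x,y)$ such that it can get from $x$ in an initial state to $y$ in a final state.
Its size is its number of states plus the sizes of its tests.
Tests also serve as walkers that do not move.

\begin{lemma}[cf.\ \cite{GLL09}]\label{lem:tools}
On execution trees, the following constructions are possible with polynomial growth in size.
Walkers are closed under union, composition $R;R'$, reflexive transitive closure, converse and intersection.
Tests are closed under Boolean operations.
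For a walker $R$, there are tests $\langle R\rangle$ for the nodes with an $R$-successor and $R^\omega$ for the nodes that start an infinite $R$-sequence.
\end{lemma}

\textbf{An automaton for SDPNs.}
An \emph{annotated execution} is an execution with an arbitrary map $\pi\colon E\to[m]$.
We describe it by $O(k^2+m)$ additional propositions, which give the operation, the map $\sigma$ and the phase of each event, and the operations offered by each leaf.

Annotated executions are generated by an ordinary DPN $\M^+$ of polynomial size.
Its control locations are triples $(s,\delta,j)$ with $\delta\in\Delta\cup\{\mathit{stop}\}$ and $j\in[m]$.
If $\delta$ has left side $s\gamma$, the head $(s,\delta,j)\gamma$ has one copy of $\delta$ for every way of extending the locations on its right side to triples.
All other heads have no rules and represent leaves.
A head determines all additional propositions.
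As the initial location ranges over the triples $(s_0,\delta,j)$, the graphs in $\sem{\M^+}$ are exactly those of the annotated executions of $\M$.
Proposition~\ref{prop:ntl}(iii) and a union over these triples give an NPTA $\mathcal{B}_\M$ that recognises them among the execution trees.
It has $\poly(|\M|+m)$ states and a trivial acceptance condition.
In the same way, we can let it accept arbitrary placements of two further propositions, called \emph{marks}.

\textbf{Automata for schedulability and nesting.}
The next theorem and Lemma~\ref{lem:tools} are proved in Appendix~\ref{app:mc}.

\begin{theorem}\label{thm:automata}
One can construct 2ATAs $\A_{k,m,F}$ and $\mathcal{C}_{k,m}$ with $\poly(k+m)$ states that behave as follows on annotated executions of SDPNs with $k$ registers.
\begin{enumerate}
\item[(i)] $\A_{k,m,F}$ accepts iff the execution is coherent, $\pi$ is an $m$-phasing, (S1)--(S4) hold, and the condition of Lemma~\ref{lem:fair} for $F$, if any, holds.
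\item[(ii)] $\mathcal{C}_{k,m}$ accepts iff the execution is coherent and the marks single out an acquisition $a$ and a closed acquisition $b$ that satisfy $\pi(a)=\pi(r(b))$ and violate (N).
\end{enumerate}
\end{theorem}

\textbf{Complexity of Model Checking.}
From now on, $F$ is any of the three notions of fairness.
We arrive at the main result.

\begin{theorem}\label{thm:main}
The NTL model checking problem for causally nested SDPNs is $\EXPTIME$-complete.
It can be solved in time $|\M|^{O(1)}\cdot2^{\poly(|\varphi|+k)}$, and hence in $\PTIME$ for fixed $\varphi$ and $k$.
Whether an SDPN is causally nested is decidable in time $|\M|^{O(1)}\cdot2^{\poly(k)}$.
\end{theorem}
\begin{proof}
Let $\M$ be causally nested and $m=1$.
By Theorem~\ref{thm:schedule} and Lemma~\ref{lem:fair}, $\A_{k,1,F}$ accepts an execution of $\M$ iff it belongs to $\sem{\M}_F$.
Discard the propositions of $\M$ that do not occur in $\varphi$, so that the alphabet has size $2^{O(|\varphi|+k^2)}$.
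Intersect $\A_{k,1,F}$ with the automata of Proposition~\ref{prop:ntl} for execution trees and for $\lnot\varphi$.
The result is a 2ATA with $\poly(|\varphi|+k)$ states.
It accepts a tree from $\mathcal{L}(\mathcal{B}_\M)$ iff some $G\in\sem{\M}_F$ violates $\varphi$.
Proposition~\ref{prop:empty} gives the time bound.
Likewise, an SDPN fails to be causally nested iff $\mathcal{C}_{k,1}$ and the marked version of $\mathcal{B}_\M$ accept a common execution tree.

For hardness, view a DPN as an SDPN with $k=0$ and only $\op{nop}$ operations.
It is causally nested.
Under strong or weak fairness, we obtain the hard problem of Proposition~\ref{prop:ntl}.
Without fairness, label all heads that have a rule by $\mathit{live}$ and check $(\mathcal{G}^r(\mathit{live}\rightarrow\bigcirc^g\mathit{true}))\rightarrow\varphi$.
\qed
\end{proof}

\begin{theorem}\label{thm:phases}
Given an arbitrary SDPN $\M$, a number $m$ and a formula $\varphi$, one can decide whether all $G\in\sem{\M}^m_F$ satisfy $\varphi$.
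The time needed is polynomial in $|\M|$, exponential in $|\varphi|$ and doubly exponential in $k+m$.
\end{theorem}
\begin{proof}
Turn $\mathcal{C}_{k,m}$ into an NPTA, project away the marks and dualise.
This gives a 2ATA with $2^{\poly(k+m)}$ states that accepts a coherent execution with a phasing iff the phasing is nested.
By Theorem~\ref{thm:schedule} and Lemma~\ref{lem:fair}, its intersection with $\A_{k,m,F}$ accepts $(G,\pi)$ iff $\pi$ is a nested $m$-phasing respected by an $F$-fair schedule.
Use this intersection in place of $\A_{k,1,F}$ in the previous proof.
\qed
\end{proof}

\begin{corollary}\label{cor:static}
Model checking is decidable for SDPNs whose coherent executions satisfy (D1) and (D2) and have unsafe receives only on initial objects.
For fixed $k$, it is in $\EXPTIME$.
\end{corollary}
\begin{proof}
A schedule contains at most $k$ sends on initial objects.
End a phase after each of them and give the last phase the number $k+1$.
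Every unsafe receive then lies in a later phase than its send, so this phasing is nested by Lemma~\ref{lem:discipline}.
Hence $\sem{\M}_F=\sem{\M}^{k+1}_F$, and Theorem~\ref{thm:phases} applies.
\qed
\end{proof}

\textbf{Limits of decidability.}
The corollary permits unsafe receives for unboundedly many locks and finitely many channels.
The opposite combination is undecidable, and (D2) cannot be dropped either.

\begin{theorem}\label{thm:undec}
There is a fixed formula for which model checking is undecidable for each of the following classes of SDPNs.
\begin{enumerate}
\item[(i)] All coherent executions satisfy (D1) and (D2), there are no joins, only initial objects are locked, and each thread performs at most one acquisition.
\item[(ii)] All coherent executions satisfy (D1), and there are no sends or receives.
\end{enumerate}
\end{theorem}
The reductions are given in Appendix~\ref{app:mc}.

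\section{Conclusion}\label{sec:conclusion}

NTL model checking remains $\EXPTIME$-complete when DPNs are extended by dynamic reentrant locks, joins and write-once channels, as long as critical sections are nested with respect to causality.
The reason is that such sections can always be scheduled as contiguous blocks, even if they span many threads.
We do not know whether the doubly exponential dependence on $k+m$ in Theorem~\ref{thm:phases} is necessary.
Another open question is whether liveness under contextual locking can be treated in a similar way.

\appendix

\section{Proofs from Section~\ref{sec:nesting}}\label{app:nesting}

\noindent\textbf{Proof of Lemma~\ref{lem:discipline}.}
We first show the following claim.
\begin{quote}
$(*)$ If there is a $\to$-path from $x$ to $y$ without message edges, then $x\sqsubseteq y$, or the thread of $x$ has an $\op{exit}$-event $e\leq y$.
\end{quote}
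We use induction on the length of the path.
The second alternative persists when the path is extended, and the first persists along successor edges.
So let $x\sqsubseteq y$ and let $y\to y'$ be a join edge.
Then $y$ is the exit of a thread spawned by some event $z\sqsubset y'$.
For $\op{joinall}$ this holds by definition, and for $\op{join}$ it holds because $z=\obj(y')$.
If $x$ lies in the thread of $y$, take $e=y$.
Otherwise $x\sqsubseteq z\sqsubset y'$.
This proves $(*)$.

Now let $a<r(b)$ with $\pi(a)=\pi(r(b))$, and fix a path from $a$ to $r(b)$.
It lies within one phase.
Suppose that it has a message edge, and let $w$ be the target of the last one.
Then $w$ is safe, so $(*)$ gives $w\sqsubset r(b)$.
Both $w$ and $b$ are ancestors of $r(b)$, and safety excludes $b\sqsubset w$.
Hence $w\sqsubset b$ and $a\leq b$.

If the path has no message edge, apply $(*)$ to $a$.
If $a\sqsubseteq r(b)$, then either $a\sqsubseteq b$ and hence $a\leq b$, or $b\sqsubset a\sqsubset r(b)$ and (D1) gives $r(a)<r(b)$.
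Otherwise, the thread of $a$ has an exit $e\leq r(b)$.
By (D2) and (D1), $a$ is released in this thread, whose last event is $e$.
Hence $r(a)<e\leq r(b)$.
\qed

\section{Proofs from Section~\ref{sec:mc}}\label{app:mc}

\noindent\textbf{Proof of Lemma~\ref{lem:tools}.}
Union, composition and closure are the usual constructions on finite automata.
For the converse, reverse all transitions, invert all moves and swap initial and final states.
Boolean operations on tests are those on 2ATAs.

For $\langle R\rangle$, a 2ATA guesses a walk using the states of $R$, all with priority $1$.
At a test transition, it conjunctively starts the test, and in a final state it may accept.
For $R^\omega$, it does not accept in a final state, but may restart $R$ through a new state of priority $0$.
A path of a run that enters a test never leaves it, so the priorities of the tests do not interfere.

For intersection, we first construct tests $[p,q]$ stating that a given walker can get from the current node in state $p$ back to this node in state $q$.
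They are states of one 2ATA and have priority $1$.
In state $[p,q]$, the automaton chooses one of the following options:
\begin{itemize}
\item accept, if $p=q$;
\item run a test $t$ for which the walker has a transition $(p,t,q)$;
\item check both $[p,s]$ and $[s,q]$ at the current node, for some state $s$;
\item for transitions $(p,d,p')$ and $(q',d^{-1},q)$ with a move $d$ that is possible at the current node, make this move and check $[p',q']$.
\end{itemize}
In an accepting run, the part outside the original tests is finite, and it yields a closed walk by induction.
Conversely, a closed walk of length at least two either visits its start node in between and can be split there, or it leaves to a neighbour and, since we are in a tree, returns from the same neighbour.
So every closed walk yields an accepting run by induction on its length.

The walker for $R\cap R'$ has pairs of states.
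Both components may make the same move together, or one component may change from $p$ to $q$ under its test $[p,q]$.
It clearly defines a subset of $R\cap R'$.
Equality holds because every walk from $x$ to $y$ in a tree consists of the unique simple path from $x$ to $y$ with closed walks inserted.
\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:automata}.}
We apply Lemma~\ref{lem:tools} with a nesting depth independent of $k$ and $m$.
In between, we take unions and Boolean combinations of polynomially many terms, which only add up sizes.
So all sizes are polynomial in $k+m$.
The tests $\w{event}$, $\w{get}$, $\w{rel}$, $\w{send}$, $\w{send}_\beta$, $\w{recv}$, $\w{exit}$, $\w{join}$ and $\w{joinall}$ inspect the label of a node.

\emph{General relations.}
The walker $\w{all}$ makes arbitrary moves and relates all nodes.
So we can state that a walker $R$ is empty by $\lnot\langle\w{all};R\rangle$, and hence that a test holds everywhere.
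With ${\downarrow}={\downarrow_0}\cup{\downarrow_1}$ and ${\uparrow}={\downarrow}^{-1}$, the strict lexicographic order on nodes is
\[
\w{lex}={\downarrow^+}\ \cup\ ({\uparrow^*};{\uparrow_0};{\downarrow_1};{\downarrow^*}).
\]
Inequality is $\w{neq}=\w{lex}\cup\w{lex}^{-1}$.
Every infinite linear order contains an infinite strictly monotone sequence.
Thus, if a walker $Q$ defines an equivalence on some set of nodes, the test
\[
\w{inf}(Q)=\big\langle Q;\big((Q\cap\w{lex})^\omega\lor(Q\cap\w{lex}^{-1})^\omega\big)\big\rangle
\]
holds exactly at the members of infinite classes.
The relations $P_=$ and $P_>$, which compare the phases of two events, are unions of walkers that test a phase, follow $\w{all}$ and test a phase again.

\emph{Graph edges.}
The spawn edges $\w{child}$ and the relation $\curvearrowright$ are $\downarrow_1$-moves guarded by a label test.
The walker $\w{caller}$ moves upwards as long as the current node was reached by an internal or return edge, and then once more if it was reached by a call edge.
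The $g$-successor $\w{next}$ is $\w{caller};\curvearrowright$ at returning events and $\downarrow_0$ elsewhere.
These are the descriptions of the successor functions on trees from \cite{LMOG24}.

\emph{Objects.}
The definition of $\val(y,i)$ for $y\neq v_0$ points from the pair $(y,i)$ to a unique pair $(x,\sigma(i))$ or $(z,i)$.
Every chain of pointers ends in a pair $(v_0,i)$ or $(x,\new)$, and different end points have different values.
So two pairs have the same value iff their chains meet.
A walker can follow pointers by keeping the second component in its state and testing the labels for $\sigma$.
Following them first forwards and then backwards gives walkers
\[
\w{eq}_{i,j}=\{(x,y)\mid\val(x,i)=\val(y,j)\}\qquad(i,j\in[k]\cup\{\new\}).
\]
By testing which register an operation mentions and taking unions, we obtain
\begin{align*}
U_i&=\{(x,y)\mid\val(x,i)=\obj(y)\},\\
\w{same}&=\{(x,y)\mid\obj(x)=\obj(y)\},\\
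\w{obj}&=\{(x,y)\mid\obj(x)=y\}.
\end{align*}
We further define
\begin{align*}
\w{r}&=\w{get};\w{obj}^{-1};\w{rel}, &\w{lock}&=\w{get};\w{same};\w{get}, &\w{rival}&=\w{lock}\cap\w{neq},\\
\w{open}&=\w{get}\land\lnot\langle\w{r}\rangle, &\w{long}&=\w{get}\land\lnot\langle\w{r}\cap P_=\rangle, &\w{end}&=\w{next}^*;\w{exit},
\end{align*}
as well as $\w{kids}=(\w{next}^{-1})^+;\w{child}$.

\emph{Coherence and fairness.}
The following tests state that $E$ enables an operation at the current node:
\begin{align*}
\op{get}(i)&\colon\ \lnot\langle U_i;\w{open}\rangle,
&\op{rel}(i)&\colon\ \langle\w{eq}_{i,\new};\w{open}\rangle,\\
\op{send}(i,\beta)&\colon\ \lnot\langle U_i;\w{send}\rangle,
&\op{recv}(i,\beta)&\colon\ \langle U_i;\w{send}_\beta\rangle,\\
\op{join}(i)&\colon\ \langle\w{eq}_{i,\new};\w{child};\w{end}\rangle,
&\op{joinall}&\colon\ \lnot\langle\w{kids};\lnot\langle\w{end}\rangle\rangle,\\
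\op{own}(i)&\colon\ \langle(\w{caller}^+\cap U_i);\w{get}\rangle.
\end{align*}
They express the third clause of coherence.
The first two clauses say that $\w{rel}\rightarrow\langle\w{obj};\w{get}\rangle$ holds everywhere and that $t;(\w{same}\cap\w{neq});t$ is empty for $t\in\{\w{rel},\w{send}\}$.
The test $\langle U_i;\w{inf}(\w{lock})\rangle$ says that the object in register $i$ has infinitely many acquisitions.
Together with the labels of the leaves, these tests express both conditions of Lemma~\ref{lem:fair}.

\emph{Schedulability.}
On coherent executions, we have
\begin{align*}
{\to}={}&\big(\w{event};(\w{next}\cup\w{child});\w{event}\big)\ \cup\ (\w{send};\w{same};\w{recv})\\
&\cup\ (\w{join};\w{obj};\w{child};\w{end})^{-1}\ \cup\ (\w{joinall};\w{kids};\w{end})^{-1},\\
{\leadsto}={}&P_=\cap\big(\w{r}^{-1};((\w{long};\w{rival})\cup(\w{rival};\w{long}))\big).
\end{align*}
This also gives walkers for $<$ and $\leq$.
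The map $\pi$ is an $m$-phasing iff ${\to}\cap P_>$ is empty and no event of a phase below $m$ satisfies $\w{inf}(P_=)$.
The walker $K=(\w{open};\w{all})\cup(\w{r};P_>)$ relates acquisitions $a,b$ iff $\pi(r(a))>\pi(b)$.
Hence (S1)--(S4) state, in this order, that the following are empty:
\begin{gather*}
((\w{rival}\cap{<});{<})\cap\w{r},\qquad
\w{rival}\cap K\cap K^{-1},\\
\w{open}\land\w{inf}(\w{lock}),\qquad
(({\to}\cup{\leadsto})^{-1})^\omega.
\end{gather*}
The conjunction of all these conditions is $\A_{k,m,F}$.

\emph{Nesting.}
A mark $t$ occurs exactly once iff $t$ is nonempty and $t;\w{neq};t$ is empty.
For unique marks $t_1,t_2$ on $a,b$, we have $(a,b)\in R$ iff $t_1;R;t_2$ is nonempty.
The automaton $\mathcal{C}_{k,m}$ checks coherence and uniqueness of the marks.
It further checks that $(a,b)$ belongs to $\w{get};({<}\cap P_=);\w{r}^{-1}$, but neither to $\leq$ nor to $\w{r};{<};\w{r}^{-1}$.
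\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:undec}.}
The following problem is undecidable \cite{KIG05}.
Given two pushdown processes that acquire and release finitely many non-reentrant locks in arbitrary order, can they be in given control locations $t_1$ and $t_2$ simultaneously?
We may assume that $t_1,t_2$ have no rules and that each process records the locks it holds in its control location.

In both reductions, the initial thread spawns the second process and then acts as the first.
The locks are initial objects kept in fixed registers.
There are further registers for guards, a register $p$, and a register $q_\ell$ for each lock $\ell$.
All registers are copied across calls and returns.
Every critical section of a process is delegated to a helper thread.
Finally, every head that has a rule receives an additional $\op{nop}$ rule into a location without rules.
Thus every finite schedule extends to one whose leaves offer nothing, and such a schedule is $F$-fair.
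We show that the given instance is positive iff some execution in $\sem{\M}_F$ satisfies
\[
\psi=\mathcal{F}^rt_1\land\mathcal{F}^rt_2\land\mathcal{G}^r(h\rightarrow\mathcal{F}\mathit{ok}).
\]
The formula of the theorem is $\lnot\psi$.

(i) To acquire $\ell$, a process stores two fresh objects in $p$ and $q_\ell$, spawns a helper and performs $\op{recv}(p,0)$.
To release $\ell$, it performs $\op{send}(q_\ell,0)$.
The helper acquires $\ell$, performs $\op{send}(p,0)$ and $\op{recv}(q_\ell,0)$, and releases $\ell$.
No head is labelled by $h$.
This SDPN belongs to class (i).

A run of the two processes is simulated by letting the helpers move as early as possible.
Conversely, in every schedule, the interval from the receive of a process to its corresponding send lies inside the critical section of the helper.
If there is no such send, the helper never releases $\ell$.
So these intervals are disjoint for each $\ell$, and the steps of the two processes form a legal run.
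If $\psi$ holds, this run ends in $t_1$ and $t_2$.

(ii) To acquire $\ell$, a process stores two fresh objects in $p$ and $q_\ell$ and guesses whether it will release $\ell$ again.
It spawns a helper that knows the guess, and then acquires $p$, which it never releases.
It may release $\ell$ only after a positive guess, and does so by acquiring and immediately releasing $q_\ell$.
It may enter its target location only if no positive guess is pending.

The first head of the helper is labelled by $h$.
The helper acquires $\ell$, acquires and releases $p$, and reaches a head labelled by $\mathit{ok}$.
After a negative guess, it stops there.
After a positive guess, it spawns a thread that acquires $q_\ell$ and exits without releasing it.
The helper joins this thread and then releases $\ell$.
This SDPN belongs to class (ii).

To simulate a run, we make correct guesses, run each helper up to $\mathit{ok}$ just before the process acquires $p$, and run the rest of it just after the process releases $q_\ell$.
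The resulting execution satisfies $\psi$.

Conversely, consider a schedule of an execution satisfying $\psi$.
Every helper acquires $p$.
It does so before the process does, whose acquisition is open, so it has acquired $\ell$ by then.
If the helper releases $\ell$, the guess was positive.
In this case the process acquires $q_\ell$, because it reaches its target.
This acquisition precedes the open acquisition of $q_\ell$ by the joined thread, and hence the release of $\ell$.
So the interval from the acquisition of $p$ to the acquisition of $q_\ell$ by the process lies inside the critical section of the helper.
After a negative guess, neither of them ends.
As in (i), the two processes perform a legal run to $t_1$ and $t_2$.
\qed

\end{document}
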